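\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{fusthm}{Fusion Theorem}
\newtheorem*{reflem}{Reflection Lemma}
\allowdisplaybreaks

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\title{Fusions of the Johnson schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge 2k$, and let $J(n,k)$ be the Johnson scheme on the
$k$-subsets of an $n$-set. We determine the fusions of $J(n,k)$ for all
$n$ and $k$. The proper fusions form three infinite series, with $n=2k$
or $n=2k+1$, together with five sporadic examples, with $n\le 14$. In
particular, no primitive strongly regular graph is a union of relations
of $J(n,k)$ when $k\ge 7$.
\end{abstract}
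\maketitle

\section{Introduction}

Merging some of the relations of an association scheme occasionally
produces another association scheme, called a fusion (or subscheme).
Fusions control the overgroups of a permutation group, and they are a
standard source of strongly regular graphs. Fix natural numbers $n$ and
$k$ with $n\ge 2k$. The distance between two $k$-subsets $x,x'$ of
$\{1,\dots,n\}$ is $|x\setminus x'|$. Let $A_i$ be the adjacency matrix
of the distance $i$ relation. These relations form the Johnson scheme
$J(n,k)$, and
\[
\B(n,k)=\mathbb QA_0\oplus\mathbb QA_1\oplus\dots\oplus\mathbb QA_k
\]
is the endomorphism algebra of the permutation module of the symmetric
group $\Sigma_n$ on $k$-subsets. Put $A_U=\sum_{i\in U}A_i$. A partition
of $\{1,\dots,k\}$ into \emph{classes} $U$ is a \emph{fusion} if the
identity matrix and the $A_U$ span a subalgebra $\A$ of $\B(n,k)$. The
partition with one class and the partition into singletons are always
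fusions. All other fusions are called \emph{proper}.

The problem of finding the proper fusions of $J(n,k)$ goes back to
Kalu\v znin and Klin \cite{KK}, who showed that there are none when $n$
is large compared with $k$. Muzychuk \cite{Mu} proved that $n\ge 3k+4$
is enough, and Uchida \cite{U} improved this bound slightly. For an
extension to tensor powers, with $n$ large, see \cite{EM}. Proper
fusions do exist for smaller $n$. There are series with $n=2k$ and
$n=2k+1$, and there are sporadic examples going back to Klin and to
Mathon; see \cite{BL,FKM}. As far as we know, the published work settles
the range $2k\le n\le 3k$ only for small $k$, by computer.

We give the complete list of fusions, with no restriction on $n$ or $k$.
The proof has two stages. First we show that, outside two of the series,
there are at most two classes apart from the antipodal relation. Then we
exclude fusions with two classes when $k\ge7$. For $n\le 590$ this is
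done by reduction modulo suitable primes, and for $n>590$ by an
inequality. A few small cases need a direct calculation. These can all
be done by hand, and we record the data. We do not rely on the earlier
classification results or on a computer search.

\section{Main Results}\label{sec2}

\subsection{Notation}
There are no proper fusions for $k\le2$, so we assume $k\ge3$. Put
\[
a=n-k,\qquad m=n-2k,\qquad N=\tbinom nk .
\]
For $X\in\B(n,k)$ let $X(i)$ be the entry of $X$ at distance $i$. Let
$E_0,\dots,E_k$ be the primitive idempotents in their usual order. To an
index $l$ we always attach the numbers
\[
g=k-l,\qquad y=g(g+m+1).
\]
The following facts are standard \cite{BI,De}. The valency of $A_i$ is
$v_i=\binom ki\binom ai$, and the rank of $E_l$ is
$f_l=\binom nl-\binom n{l-1}$. The eigenvalue of $A_i$ on $E_l$ is
\begin{equation}\label{eber}
P_i(l)=\sum_s(-1)^{i-s}\tbinom l{i-s}\tbinom gs\tbinom{g+m}s .
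\end{equation}
If $\omega_l(i)=P_i(l)/v_i$, then $E_l(i)=f_l\,\omega_l(i)/N$. We write
$\theta_l=P_1(l)=y-k$, so that $\omega_l(1)=\theta_l/ka$. Moreover
\begin{equation}\label{om12}
\omega_1(i)=1-\frac{ni}{ka},\qquad
\omega_2(i)=1-\frac{2(n-1)i}{ka}+\frac{(n-1)(n-2)\,i(i-1)}{k(k-1)a(a-1)} .
\end{equation}

\subsection{The dual partition}
We recall the duality used by Bannai \cite{Ba} and Muzychuk \cite{Mu}.
Let $\A$ be the algebra of a fusion. Its primitive idempotents are $E_0$
and sums $E_L=\sum_{l\in L}E_l$. The sets $L$ partition $\{1,\dots,k\}$,
and we call them \emph{dual classes}. There are as many dual classes as
classes. Put $v_U=\sum_{i\in U}v_i$, $f_L=\sum_{l\in L}f_l$ and
$\mu_U=v_U/N$. For $j\in U$ and $e\in L$ we have
\[
\gamma(U,L):=\frac1{v_U}\sum_{i\in U}v_i\,\omega_e(i)
=\frac1{f_L}\sum_{l\in L}f_l\,\omega_l(j).
\]
Indeed the two sides are independent of $e$ and $j$, so each equals the
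average over both indices. Let $f=\min_Lf_L$ and
$\eta_U=\max_L|\gamma(U,L)|$. The diagonal entries of $A_U^2$ and
$E_L^2$ give
\begin{equation}\label{orth}
1+\sum_Lf_L\,\gamma(U,L)^2=\frac N{v_U},\qquad
1+\sum_Uv_U\,\gamma(U,L)^2=\frac N{f_L}.
\end{equation}
Consequently
\begin{equation}\label{eta}
\eta_U^2\le\frac{\mu_U^{-1}-1}{f},\qquad
\eta_U^2\le\frac{N/f-1}{v_U}.
\end{equation}
Throughout, $T$ denotes the class which contains $1$.

\subsection{The list of fusions}\label{sub:main}
We can now state the classification.

\begin{fusthm}
Let $k\ge3$ and $n\ge2k$. The proper fusions of $J(n,k)$ are precisely
the following partitions.
\begin{itemize}
\item[(a)] For $n=2k$, the classes $\{1,\dots,k-1\}$ and $\{k\}$.
\item[(b)] For $n=2k$, the classes $\{i,k-i\}$ with $1\le i\le k/2$, and
$\{k\}$.
\item[(c)] For $n=2k+1$, the classes $\{i,k+1-i\}$ with
$1\le i\le (k+1)/2$.
\item[(d)] Five sporadic partitions:
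\[
\begin{array}{ll@{\qquad}ll}
J(10,3):&\{1,3\},\{2\}; & J(13,6):&\{1,2,4\},\{3,5,6\};\\
J(11,4):&\{1,4\},\{2,3\}; & J(14,7):&\{1,2,4\},\{3,5,6\},\{7\}.\\
J(12,4):&\{1,3\},\{2,4\};
\end{array}
\]
\end{itemize}
\end{fusthm}

We claim no novelty for the examples. The point is that there are no
others, and the proof of this is completed in Section~\ref{sec6}. Two
observations can be made at once.
\begin{itemize}
\item[(i)] The partitions (a), (b) and (c) are fusions, because they
describe the orbitals of permutation groups. For (a), take all
permutations which preserve the pairing of $k$-sets with their
complements. For (b), take the group generated by $\Sigma_{2k}$ and the
transpositions of complementary pairs. For (c), add a point and let
$\Sigma_{2k+2}$ act on the partitions into two halves.
\item[(ii)] A proper fusion has $T\ne\{1\}$, and it can have $\{k\}$ as
a class only if $m=0$. This is because $A_1$ has $k+1$ distinct
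eigenvalues, and so has $A_k$ when $m\ge1$, since
$P_k(l)=(-1)^l\binom{g+m}m$.
\end{itemize}
We call a class different from $\{k\}$ a \emph{main class}. In
Section~\ref{sec4} we show that a proper fusion other than (b) and (c)
has at most two main classes. This reduces the theorem to fusions with
two classes, whose dual partitions turn out to have many symmetries.
Call a prime $p$ \emph{good} if
\[
m+2\lfloor k/2\rfloor<p\le n\qquad\text{or}\qquad (n+2)/3<p\le k .
\]
The first condition says that $a<p\le n$, or that $p=a$ and $k$ is odd.

\begin{reflem}
Suppose a fusion has exactly two classes, and let $p$ be a good prime.
If $1\le l,l'\le k$ and $l+l'=n+1-p$, then $l$ and $l'$ lie in the same
dual class.
\end{reflem}

We prove this in Section~\ref{sub:refl}.

\subsection{Graphs in the Johnson scheme}
Let $U$ be a non-empty proper subset of $\{1,\dots,k\}$, where $k\ge3$.
The graph with adjacency matrix $A_U$ is strongly regular exactly when
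$U$ and its complement form a fusion. By the Fusion Theorem, the
primitive strongly regular graphs of this kind form six complementary
pairs, one in each of
\[
J(7,3),\quad J(9,4),\quad J(10,3),\quad J(11,4),\quad J(12,4),\quad J(13,6).
\]
More generally, the coherent closure of the graph $A_U$ is a fusion. It
is therefore the whole Johnson scheme, unless $U$ is a union of classes
of one of the partitions (a)--(d).

\section{Basis and eigenvalues in $\B(n,k)$}\label{sec3}

In this section we show that every dual class of a proper fusion has
large rank, with a few exceptions. As in Doty, Erdmann and Henke
\cite[\S\S2--3]{DEH}, we keep $m$ fixed, let $k$ vary, and use a basis
whose multiplication depends only on $m$. In our notation this basis is
\[
b(s)=\sum_i\tbinom{k-i}{k-s}A_i\qquad(0\le s\le k).
\]
Thus $b(s)$ is the Gram matrix of the inclusion matrix of $(k-s)$-sets
in $k$-sets. Its eigenvalue on $E_l$ is well known \cite{De} to be
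\begin{equation}\label{beig}
\tbinom gs\tbinom{m+g+s}s=\frac1{s!^2}\prod_{i<s}\bigl(y-i(i+m+1)\bigr).
\end{equation}
If $X=\sum_sc_sb(s)$, then binomial inversion gives
\begin{equation}\label{inv}
X(i)=\sum_sc_s\tbinom{k-i}{k-s},\qquad
c_s=\sum_i(-1)^{i-s}\tbinom{k-s}{i-s}X(i).
\end{equation}
The surjections of \cite[\S2.3]{DEH} take the following form.

\begin{lem}\label{delta}
Define $\Delta:\B(n,k)\to\B(n-2,k-1)$ by $(\Delta X)(i)=X(i)-X(i+1)$.
For $g\le k-1$, the matrices $X$ and $\Delta X$ have the same eigenvalue
at $g$. In particular $\Delta$ is an algebra homomorphism.
\end{lem}

\begin{proof}
By Pascal's rule, $\Delta$ sends $b(s)$ to $b(s)$ for $s<k$, and $b(k)$
to zero. The eigenvalues \eqref{beig} depend only on $m$, $g$ and $s$.
\end{proof}

Let $l\ge1$, write $\omega=\omega_l$, and let $\omega'$ be the function
for $J(n-2,k-1)$ with the same $g$. Applying the lemma to $A_j$, where
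$1\le j\le k-1$, we get
\begin{equation}\label{rec}
ka\,\omega(j)=(k-j)(a-j)\,\omega'(j)-j^2\,\omega'(j-1).
\end{equation}
For the two largest distances, \eqref{eber} gives
\begin{equation}\label{ends}
\omega(k)=(-1)^l\frac{k^2}{ka\,\rho},\qquad
\omega(k-1)=(-1)^l\,\frac{g^2-(m+1)l}{ka\,\rho},
\end{equation}
where
\[
\rho=\prod_{s=1}^{l-1}\Bigl(1+\frac m{g+s}\Bigr)
=\prod_{i=1}^m\frac{k-1+i}{g+i}\ \ge 1 .
\]
Call a distance $j$ \emph{ordinary} if $2\le j\le k$ and $n-2j\ge3$. The
only distances $j\ge2$ which are not ordinary are $j=k$ for $m\le2$, and
$j=k-1$ for $m=0$.

\begin{lem}\label{sign}
Let $k\ge5$, $l\ge1$ and $\theta_l>k$. Then $\omega_l(j)<\omega_l(1)$
for every ordinary distance $j$.
\end{lem}

\begin{proof}
Note that $g\ge1$. Fix $m$ and $g$, and let $k$ increase from $g$ to its
given value. The number $\theta=y-k=g(g+m)-l$ decreases, so at every
stage we have $\theta>k$, $\theta>y/2$ and $\theta\ge6$. We show by
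induction on $k$ that
\begin{equation}\label{ind}
|\omega(j)|\le\omega(1)=\theta/ka\qquad(1\le j\le k-1).
\end{equation}
For $k=g$ all values are $1$. Now let $l\ge1$ and $j\ge2$.

(a) Suppose $j=k-1$. If $m=0$ then \eqref{ends} gives equality in
\eqref{ind}. For $m\ge1$ we claim that the inequality is strict, that
is, $|g^2-(m+1)l|<\theta\rho$. Clearly $g^2-(m+1)l<\theta$. If $l=1$
then $g\ge2$, and $m+1-g^2<\theta$. Let $l\ge2$. We have
$\theta\ge2g+2$: this follows from $\theta\ge6$ if $g\le2$, and from
$\theta>g(g+2)/2$ if $g\ge3$. Hence
\[
\theta\rho\ \ge\ \theta\Bigl(1+\frac m{g+1}+\frac{m(l-2)}k\Bigr)
\ \ge\ \theta+ml\ >\ (m+1)l ,
\]
which proves the claim.

(b) Suppose $2\le j\le k-2$. Then
$(k-j)(a-j)+j^2=ka-j(n-2j)\le ka-2n+8$. By \eqref{rec} and the inductive
hypothesis,
\[
ka\,|\omega(j)|\le\frac{(ka-2n+8)(\theta+1)}{(k-1)(a-1)} .
\]
The right side is at most $\theta$ if $\theta(n-7)-(ka-2n+8)\ge0$. As
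$\theta\ge k+1$, this difference is at least $k^2-7k+3n-15$. So it is
positive for $k\ge5$, and non-negative for $k=4$, $n\ge9$. If $k=4$ and
$n=8$, then $\theta=g(g+1)-4\ge6$ forces $\theta\ge8$, which suffices.

This proves \eqref{ind}, and at the last stage the inequality is strict
for all ordinary $j<k$.

(c) It remains to treat $j=k$ and $m\ge3$, for the given $k$. By
\eqref{ends} we may assume that $l$ is even, and we must show that
$\theta\rho>k^2$. Since
\[
\rho\ge\frac{k(k+1)(k+2)}{(g+1)(g+2)(g+3)}>\frac{k^2(k+3)}{(g+1)(g+2)(g+3)},
\]
it is enough to have $\theta(k+3)\ge(g+1)(g+2)(g+3)$. This is clear for
$g=1$. For $g=2$ it follows from $k\ge6$ and $\theta\ge7$. For $g\ge3$
we have $y\ge g(g+4)$ and $g+2\le k<y/2\le y-g-5$. By concavity in $k$,
\[
(y-k)(k+3)\ge(y-g-2)(g+5)\ge(g^2+3g-2)(g+5),
\]
and this exceeds $(g+1)(g+2)(g+3)$ by $2g^2+2g-16>0$.
\end{proof}

\begin{cor}\label{rank}
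Let $k\ge5$, and consider a fusion in which $T$ contains an ordinary
distance. Then every dual class contains an index $l$ with $y\le2k$.
Moreover
\[
f\ge N/\kappa,\qquad\text{where}\quad \kappa=7.4\,\frac{a+2}{m+3}.
\]
\end{cor}

\begin{proof}
Let $j\in T$ be ordinary. For each dual class $L$ we have
$E_L(1)=E_L(j)$, so the first statement follows from Lemma~\ref{sign}.
Now let $y\le2k$. We have
\[
\frac{f_l}N=\frac{m+1+2g}{a+1+g}\,\prod_{i<g}\frac{k-i}{a+1+i}.
\]
If $g=0$ this is at least $1/\kappa$. If $g\ge1$, the first factor is at
least $(m+3)/(a+2)$. For $i<g$ we have
\[
(k-i)(a+1+i)=k(a+1)-i(i+m+1)\ge k^2-k+2>(k-\tfrac12)^2 .
\]
Since $\log(u/v)\le(u-v)/\sqrt{uv}$ for $u\ge v>0$, it follows that
\[
\sum_{i<g}\log\frac{a+1+i}{k-i}\le\sum_{i<g}\frac{m+1+2i}{k-\frac12}
=\frac{y-g}{k-\frac12}\le2 .
\]
As $\exp(2)<7.4$, the result follows.
\end{proof}

\section{The main classes are large}\label{sec4}

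Throughout this section we consider a proper fusion. We first dispose of
the fusions to which Corollary~\ref{rank} does not apply.

\begin{lem}\label{exc}
If $T$ contains no ordinary distance, then the fusion is {\rm(b)} or
{\rm(c)}.
\end{lem}

\begin{proof}
If $k\in T$, then $A_T^2$ has equal entries at distances $1$ and $k$.
Direct counting gives the following entries, which rules out three
cases.
\[
\begin{array}{c|c|c|c}
m&T&A_T^2(1)&A_T^2(k)\\ \hline
2&\{1,k\}&3k+1&4k\\
0&\{1,k\}&2k-2&0\\
0&\{1,k-1,k\},\ k\ge4&4k-2&2k^2
\end{array}
\]
Two cases remain.

Suppose $m=1$ and $T=\{1,k\}$. With $x=g+1$, the eigenvalue of $A_T$ on
$E_l$ is $x^2+(-1)^lx-k-1$. These values coincide only on the pairs
$\{1,2\},\{3,4\},\dots$ of indices. If $\{l\}$ is a dual class, then
$\omega_l(1)=\omega_l(k)$, that is, $x^2-k-1=(-1)^lkx$. This forces $l$
to be odd and equal to $k$. So no pair is split, and the dual partition
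is determined. Hence the fusion is (c).

Suppose $m=0$ and $T=\{1,k-1\}$. The eigenvalue of $A_T$ on $E_l$ is
$2\theta_l$ for even $l$, and zero for odd $l$. Since
$\theta_2=(k-2)^2-2\ne0$, we get $E_2\in\A$. By \eqref{om12}, each class
then lies in a set $\{i,k-i\}$. Suppose $\{i\}$ is a class, with
$2\le i<k/2$. Then $A_i^2(1)=A_i^2(k-1)=(A_iA_{k-i})(1)$. The left side
is $v_i\,i(n-2i)/k^2>0$. The right side is zero unless $k=2i+1$, and
then it is $v_i(i+1)^2/k^2$. So $2i=i+1$, a contradiction. Hence the
fusion is (b).
\end{proof}

The next inequality rests on a simple fact: a random step in the Johnson
graph preserves the distance from a given vertex about half of the time,
or more. Put
\[
\alpha=\frac12+\frac{m^2-n}{2n(n-1)} .
\]

\begin{lem}\label{hold}
For every class $U$ we have
$\alpha(1-\eta_U)\le\mu_U+(1-\mu_U)\eta_T$.
\end{lem}

\begin{proof}
We estimate $A_U^2(1)/v_U$ in two ways. By \eqref{om12},
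\[
\frac{A_i^2(1)}{v_i}=\frac{i(n-2i)}{ka}
=\frac{m^2}{n(n-2)}\bigl(1-\omega_1(i)\bigr)
+\frac{2(k-1)(a-1)}{(n-1)(n-2)}\bigl(1-\omega_2(i)\bigr).
\]
The two coefficients are non-negative, with sum $\alpha$. Averaging over
$i\in U$ with weights $v_i$ gives $A_U^2(1)/v_U\ge\alpha(1-\eta_U)$. On
the other hand, the spectral decomposition of $A_U^2$ gives
\[
\frac{A_U^2(1)}{v_U}=\mu_U+\sum_L\mu_Uf_L\,\gamma(U,L)^2\,\gamma(T,L).
\]
By \eqref{orth} this is at most $\mu_U+(1-\mu_U)\eta_T$.
\end{proof}

\begin{prop}\label{large}
Suppose that $k\ge7$, or that $k=6$ and $1\le m\le3$. If $T$ contains an
ordinary distance, then $\mu_U>1/3$ for every main class $U$.
\end{prop}

\begin{proof}
We have $\alpha\ge6/13$. We first check that, for every ordinary $j$,
\begin{equation}\label{start}
f\ge400,\qquad v_j\ge8(N/f-1),\qquad v_1+v_j\ge13(N/f-1).
\end{equation}
The cases with $n\le15$ are $(n,k)=(13,6),(14,6),(15,6),(14,7),(15,7)$.
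Here the least $f_l$ with $y\le2k$ is $429$, $637$, $910$, $429$, $1430$
respectively. So $N/f\le8$, while $v_j\ge84$ and $v_1\ge42$. If $n\ge16$
then $k\ge7$ and $f\ge N/\kappa>500$. The valencies are log-concave, so
$v_j$ is at least $\binom k2^2$ for $m=0$, at least $k\binom{k+1}2$ for
$m=1,2$, and at least $\binom{k+3}3$ for $m\ge3$. Together with
$N/f\le\kappa$ this gives \eqref{start}. The closest case is $k=7$,
$m=3$, where $v_1=70$, $v_j\ge120$ and $\kappa=14.8$.

By \eqref{eta} and \eqref{start}, $\eta_T^2\le1/13$. For $U=T$,
Lemma~\ref{hold} says that $\mu_T\ge\alpha-\eta_T/(1-\eta_T)$. Using
this and the first bound in \eqref{eta} alternately, we obtain
\[
\mu_T>0.077,\quad \eta_T<0.174,\quad \mu_T>0.25,\quad
\eta_T<0.087,\quad \mu_T>0.366,\quad \eta_T<0.066 .
\]

Let $U$ be another main class. If $U$ contains no ordinary distance,
then $m=0$ and $k-1\in U\subseteq\{k-1,k\}$. Then $\eta_U\ge1-2/k$ by
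\eqref{om12}, and so $v_U\eta_U^2\ge(k-2)^2>\kappa-1$, contrary to
\eqref{eta}. Thus $U$ contains an ordinary distance, and
$\eta_U^2\le1/8$. Lemma~\ref{hold} and \eqref{eta} now give in turn
$\mu_U>0.24$, $\eta_U<0.09$ and $\mu_U>0.37$.
\end{proof}

\begin{prop}\label{two}
A proper fusion other than {\rm(b)} and {\rm(c)} has at most two main
classes.
\end{prop}

\begin{proof}
Suppose there are at least three. Then $k\ge4$. If $k=4$ the classes
must be $\{1,4\},\{2\},\{3\}$. The entries of $A_2A_3$ at distances $1$
and $4$ are $3\binom{m+3}2$ and $24m$. They are equal only if
$m^2-11m+6=0$, which is impossible.

Let $k\ge5$. By Lemma~\ref{exc}, $T$ contains an ordinary distance.
There are at least three dual classes, so Corollary~\ref{rank} shows
that $y\le2k$ for $g=2$, that is, $m\le k-3$. After
Proposition~\ref{large}, only the cases $k=5$, $m\le2$ and $k=6$, $m=0$
are left.

If $k=5$, some main class is a singleton $\{i\}$ with $2\le i\le4$. By
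Corollary~\ref{rank}, both $P_i(1)$ and $P_i(2)$ occur among $P_i(3)$,
$P_i(4)$, $P_i(5)$. But the pairs
$\bigl(\max_{l=1,2}|P_i(l)|,\ \max_{l\ge3}|P_i(l)|\bigr)$ are
\[
\begin{array}{c|ccc}
 &i=2&i=3&i=4\\ \hline
m=0&(20,10)&(20,10)&(15,5)\\
m=1&(40,12)&(20,10)&(35,7)\\
m=2&(66,15)&(35,14)&(65,11)
\end{array}
\]
and we have a contradiction.

If $k=6$ and $m=0$, then $N=924$ and $f\ge132$. By \eqref{eta}, each
class $U$ satisfies
\[
\Bigl(\sum_{i\in U}P_i(1)\Bigr)^2\le\frac{v_U(924-v_U)}{132}<41^2 .
\]
The values $P_1(1),\dots,P_6(1)$ are $24,75,0,-75,-24,-1$. So $2$ and
$4$ lie in the same class, and hence some main class $U$ avoids
$\{2,3,4\}$. It is not $T$, so it is $\{5\}$ or $\{5,6\}$. Then
$v_U\le37$, and the first inequality fails.
\end{proof}

We say that a fusion is \emph{primitive of rank three} if it has exactly
two classes $T$ and $U$, both of them main classes. In this case we put
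$\eta=\max(\eta_T,\eta_U)$.

\begin{cor}\label{rk3}
Let $k\ge7$, and suppose the fusion is primitive of rank three. Then:
\begin{itemize}
\item[(i)] $\eta^2<2\kappa/N$, and
$\mu_T,\mu_U\ge\alpha-\eta/(1-\eta)$.
\item[(ii)] $|NE_L(i)|<\sqrt N$ for each dual class $L$ and each
$i\ge1$.
\item[(iii)] $m\le5$ or $m^2\le n$.
\end{itemize}
\end{cor}

\begin{proof}
The fusions (b) and (c) have more than two classes. So Lemma~\ref{exc}
and Proposition~\ref{large} give $\mu_T,\mu_U>1/3$. Now (i) follows from
\eqref{eta}, Corollary~\ref{rank} and Lemma~\ref{hold}. By \eqref{orth}
we have $(NE_L(i))^2<3f_L(N-f_L)/N<N$, which is (ii).

One of $\mu_T,\mu_U$ is less than $1/2$, so (i) yields
\begin{equation}\label{mbound}
\frac{m^2-n}{n(n-1)}<\frac{2\eta}{1-\eta}.
\end{equation}
Suppose $m\ge6$ and $m^2>n$. For fixed $k$, the left side of
\eqref{mbound} and $N/\kappa$ both increase with $m$. For $m=6$ and
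$k=7,\dots,11$, the left side exceeds $0.042$, $0.030$, $0.021$,
$0.015$, $0.010$, while the right side is less than $0.037$, $0.019$,
$0.010$, $0.005$, $0.003$. So $k\ge12$. The number $N/(\kappa n^4)$
exceeds $2$ at $(k,m)=(12,6)$, and it increases with $k$ and with $m$.
Hence $\eta<n^{-2}$. But $m^2-n$ is even, so it is at least $2$, and
\eqref{mbound} fails.
\end{proof}

\section{Analysis of fusions with two classes}\label{sec5}

In this section the fusion has two classes $T$ and $U$. We treat the two
extreme ranges, $k\le6$ and $n>590$.

\begin{prop}\label{small}
For $k\le6$, the fusions with two classes are {\rm(a)}, the fusions
{\rm(c)} with $k=3,4$, and the four partitions in {\rm(d)} with $k\le6$.
\end{prop}

\begin{proof}
Let $\emptyset\ne U\subseteq\{2,\dots,k\}$ and write
$A_U=\sum c_sb(s)$. By \eqref{inv}, the $c_s$ do not depend on $m$. The
set $U$ and its complement form a fusion if and only if the eigenvalues
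\[
\vartheta_g=\sum_sc_s\tbinom gs\tbinom{m+g+s}s\qquad(0\le g\le k-1)
\]
take only two values. For $k\le6$ one never has $c_1=c_2=0$. Solving the
linear equations, we find that $\vartheta_0,\dots,\vartheta_3$ take two
values precisely when $c_2\ne0$ and the ratios are as in one of the
following columns.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
-c_1/c_2&\frac{m+4}4&\frac{m+3}2&0\\ \hline
-c_3/c_2&\frac9{2m+10}\text{ or }\frac6{m+6}&
\frac{18}{(m+5)(m+6)}\text{ or }\frac3{m+4}&
\frac9{m+6}\text{ or }\frac6{m+5}
\end{array}
\]
For $k=3$ only the first row applies. The vector $(c_1,c_2,c_3)$ is the
sum of the following vectors over $i\in U$.
{\small
\[
\begin{array}{c|ccccc}
k&i=2&i=3&i=4&i=5&i=6\\ \hline
3&(-2,1,0)&(1,-1,1)\\
4&(-3,1,0)&(3,-2,1)&(-1,1,-1)\\
5&(-4,1,0)&(6,-3,1)&(-4,3,-2)&(1,-1,1)\\
6&(-5,1,0)&(10,-4,1)&(-10,6,-3)&(5,-4,3)&(-1,1,-1)
\end{array}
\]}%
Besides $U=\{k\}$ with $m=0$, the pairs $(U;m)$ which pass this test are
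\begin{align*}
k=3:&\quad(\{2\};1\text{ or }4);\\
k=4:&\quad(\{2,3\};1\text{ or }3),\ (\{2,4\};4);\\
k=5:&\quad(\{2,4\};4);\\
k=6:&\quad(\{5\};1),\ (\{2,5\};1\text{ or }3),\ (\{3,4\};1\text{ or }3),\
(\{2,3,4,5\};1\text{ or }3),\\
&\quad(\{2,4,6\};4),\ (\{3,4,5\};2\text{ or }6),\
(\{2,3,4,6\};0\text{ or }2),\ (\{3,5,6\};1).
\end{align*}
For $k\le4$ there is no further condition. For $k=5,6$, the number
$\vartheta_4$ is a third value in every case but the last. In the last
case,
\begin{equation}\label{1716}
(\vartheta_0,\dots,\vartheta_5)=(-25,17,17,-25,-25,-25),\qquad v_U=833,
\end{equation}
and we have a fusion.
\end{proof}

For large $n$ we compare the partition with the partition into even and
odd distances.

\begin{prop}\label{big}
If $k\ge7$ and $n>590$, then no fusion is primitive of rank three.
\end{prop}

\begin{proof}
Suppose there is one. By Corollary~\ref{rk3} we have $m^2\le n$, so
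$k\ge284$ and $\eta<n^{-5}$. Put
\[
\varepsilon=1-2\alpha=\frac{n-m^2}{n(n-1)},\qquad
0\le\varepsilon\le\frac1{n-1}.
\]

(a) Let $X=A_0+A_T-A_U$ and $\Gamma_j=X^2(j)/N$. The mean entry of $X$
is $\sigma=1-2\mu_U$, and Corollary~\ref{rk3}(i) gives
$|\sigma|\le\varepsilon+4\eta$. As in Lemma~\ref{hold}, the spectral
decomposition of $X^2$ gives the first of the bounds
\begin{equation}\label{gam}
|\Gamma_j-\sigma^2|\le\eta\quad(j\ge1),\qquad
\sigma^2\le\varepsilon^2+\eta .
\end{equation}

Let $K_j$ be defined like $\Gamma_j$, with $\sum(-1)^iA_i$ in place of
$X$. Then $K_j$ is the mean of $(-1)^{|x\cap S|}$ over all $k$-sets $x$,
where $S$ is a fixed set of size $2j$. This is a normalised Krawtchouk
value: $K_j=H_{2j}\,(n-2j)!/n!$, where $H_0=1$, $H_1=m$ and
$H_{s+1}=mH_s-s(n-s+1)H_{s-1}$. So $K_1=-\varepsilon$, and
\[
H_6=m^6-(15n-40)m^4+(45n^2-210n+184)m^2-15n(n-2)(n-4).
\]
We will prove that
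\begin{equation}\label{key}
\Gamma_3-K_3\ge\tfrac1{20}(\Gamma_1-K_1).
\end{equation}
Assume this for the moment. With \eqref{gam} it gives
$K_3+\varepsilon/20-\varepsilon^2\le3\eta$. The left side is a concave
function of $m^2\in[0,n]$. Its values at the end points are
\[
\frac1{n-1}\Bigl(\frac1{20}-\frac1{n-1}-\frac{15}{(n-3)(n-5)}\Bigr)
\quad\text{and}\quad\frac{16}{(n-2)(n-3)(n-5)} .
\]
Both exceed $n^{-3}>3\eta$, a contradiction. It remains to prove
\eqref{key}.

(b) Let $u_i$, $w_i$, $t_i$ be the valencies
$\binom{k-r}i\binom{a-r}i$ for $r=1,2,3$ respectively, taken to be zero
outside their natural range. By Lemma~\ref{delta},
$\Delta^r(X^2)=(\Delta^rX)^2$. Comparing diagonal entries gives
\begin{equation}\label{psi}
N\sum_j(-1)^j\tbinom rj\Gamma_j
=\sum_i\tbinom{k-r}i\tbinom{a-r}i\bigl((\Delta^rX)(i)\bigr)^2 .
\end{equation}
The same identity holds for $\sum(-1)^iA_i$ and the $K_j$, and there all
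squares equal $4^r$. Let $4D_r$ be the amount by which \eqref{psi} falls
short of its value in that case. Then
\[
\Gamma_1-K_1=4D_1/N,\qquad \Gamma_3-K_3=4(D_3-3D_2+3D_1)/N .
\]
For $0\le i\le k-1$, put $z_i=1$ if $X(i)=X(i+1)$, and $z_i=0$
otherwise. Listing the sign patterns of length at most four, we find
\begin{align*}
D_1&=\sum u_iz_i,\qquad
D_2=\sum w_i(3z_i+3z_{i+1}-2z_iz_{i+1}),\\
D_3&=\sum t_i\bigl(7z_i+16z_{i+1}+7z_{i+2}-8z_iz_{i+1}-8z_{i+1}z_{i+2}\\
&\hspace{5.5cm}-2z_iz_{i+2}+4z_iz_{i+1}z_{i+2}\bigr).
\end{align*}
With $x=i/(k-2)$ and $x'=i/(a-2)$ we have $t_{i-1}=xx'w_i$ and
$t_i=(1-x)(1-x')w_i$. By the Cauchy--Schwarz inequality,
$\sqrt{t_{i-1}}+\sqrt{t_i}\le\sqrt{w_i}$, and so
$8t_{i-1}+8t_i-6w_i\le2|t_i-t_{i-1}|$. Therefore
$D_3-3D_2+3D_1\ge F+2G$, where
\begin{align*}
F&=\sum z_i\bigl(7(t_{i-2}+2t_{i-1}+t_i)-9(w_{i-1}+w_i)+3u_i\bigr),\\
G&=\sum t_{i-1}z_i-\sum|t_i-t_{i-1}|\,z_iz_{i+1}-\sum t_iz_iz_{i+2}.
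\end{align*}
We show that $F\ge D_1/20$ and $G\ge0$. This implies \eqref{key}.

(c) Let $\phi(x,x')=xx'+(1-x)(1-x')$ and
$S_i=\phi\bigl(\frac i{k-1},\frac i{a-1}\bigr)$. Then
$w_{i-1}+w_i=S_iu_i$. On the unit square, $\phi$ is $1$-Lipschitz in
each variable. So for $j=i-1$ and $j=i$ we have
\[
t_{j-1}+t_j=\phi\bigl(\tfrac j{k-2},\tfrac j{a-2}\bigr)w_j
\ge\bigl(S_i-\tfrac2{k-2}\bigr)w_j .
\]
The coefficient of $z_i$ in $F$ is therefore at least
\[
\Bigl(7S_i^2-9S_i+3-\frac{14}{k-2}\Bigr)u_i
\ \ge\ \Bigl(\frac3{28}-\frac{14}{282}\Bigr)u_i\ \ge\ \frac{u_i}{20}.
\]

(d) The sequence $t_i$ is unimodal. Let $t_e$ be its largest term. We
claim that $z_e=z_{e+1}=z_{e+2}=0$. Since $m^2\le n$, the sum of the
$t_i$ is $\binom{n-6}{k-3}\ge N/65$. After normalisation the $t_i$ form
a hypergeometric distribution with variance at most $n/16$. By
Chebyshev's inequality, three quarters of its mass lies on at most
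$\sqrt n+1$ points. Hence $t_e>N/(91\sqrt n)$. On the other hand,
\eqref{gam} gives
\[
D_1\le\tfrac14N(\varepsilon+\varepsilon^2+2\eta)<0.253\,N/n<t_e .
\]
By Pascal's rule each of $u_e,u_{e+1},u_{e+2}$ is at least $t_e$, and
the claim follows.

So in each non-zero negative term of $G$, the indices of the $z$'s are
both less than $e$ or both greater than $e+2$. In the first case we
charge the term to its larger index, and in the second case to its
smaller index. An index $i<e$ is charged at most
$\bigl((t_{i-1}-t_{i-2})+t_{i-2}\bigr)z_i$. An index $i>e+2$ is charged
at most $\bigl((t_{i-1}-t_i)+t_i\bigr)z_i$. Both amounts equal
$t_{i-1}z_i$, so $G\ge0$.
\end{proof}

\section{The proofs of the Reflection Lemma and the Fusion Theorem}
\label{sec6}

The remaining range is $k\ge7$, $n\le590$. Here we use congruences in
place of estimates.

\subsection{Proof of the Reflection Lemma}\label{sub:refl}
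The use of a prime to bound the degree of a two-valued polynomial
follows von zur Gathen and Roche \cite{GR}. Congruences between the
characters of $J(n,k)$ were studied by Shimabukuro \cite{Sh}. We prove
the case we need.

Let $U$ be one of the two classes and write $A_U=\sum c_sb(s)$, with
integers $c_s$. The matrix $A_U$ has one integer eigenvalue on each of
the two dual classes. We claim that these two integers are distinct
modulo $p$.

Suppose not. Put $R=\lfloor k/2\rfloor$ if $p$ satisfies the first
condition in the definition of a good prime, and $R=k-p+1$ otherwise. In
both cases $R\le k-1$ and $m+2R<p$. The eigenvalue \eqref{beig} vanishes
for $s>g$. For $s=g\le R$ it equals $\binom{m+2g}g$, which is prime to
$p$. The eigenvalues of $A_U$ at $g=0,\dots,R$ are all congruent, so by
induction $c_1\equiv\dots\equiv c_R\equiv0\pmod p$. By \eqref{inv}, the
function $A_U(i)$ on $\{1,\dots,k\}$ is then given modulo $p$ by a
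polynomial of degree at most $k-R-1$.

In the first case the degree is less than $k/2$, and $p\ge k$. The
function takes one of the values $0,1$ at least $k/2$ times, so it is
constant. In the second case the degree is at most $p-2$, so the sum of
any $p$ consecutive values is divisible by $p$. These $p$ values are
then all $0$ or all $1$. As $p\le k$, the function is again constant.
This is impossible, and the claim is proved.

Now let $l+l'=n+1-p$. Then $g+g'+m+1=p$. Hence $g,g'<p$, and
$y-y'=(g-g')p$. By \eqref{beig}, the eigenvalues of $b(s)$ on $E_l$ and
$E_{l'}$ are congruent modulo $p$ if $s<p$, and both are zero if
$s\ge p$. So the eigenvalues of $A_U$ are congruent as well. By the
claim, $l$ and $l'$ lie in the same dual class. \hfill$\Box$

\subsection{Fusions which are primitive of rank three}
Let $k\ge7$. The reflections $l\mapsto n+1-p-l$, for good primes $p$,
generate an equivalence relation on $\{1,\dots,k\}$. We call its
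equivalence classes \emph{blocks}. For a fusion with two classes, each
dual class is a union of blocks. Call an interval $[1,t]$ \emph{settled}
if $n$ is odd and the interval lies in one block, or if $n$ is even and
any two of its members with the same parity lie in one block.

\begin{lem}\label{chain}
\begin{itemize}
\item[(i)] If $q\ge a$, and $q$ and $q+2$ are good primes, then
$[1,n-q]$ is settled.
\item[(ii)] If $[1,t]$ is settled and $p$ is a good prime with
$n-p\le2t$, then $[1,\min(k,n-p)]$ is settled.
\item[(iii)] In a fusion which is primitive of rank three, the dual
classes are not the sets of odd and of even indices. In particular
$[1,k]$ is not settled.
\end{itemize}
\end{lem}

\begin{proof}
(i) The two reflections compose to $l\mapsto l+2$. If $n$ is odd, the
reflection for $q$ also joins $1$ to the even number $n-q$.

(ii) An index $l$ with $t<l\le n-p$ is reflected into $[1,t]$. If $n$ is
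even, the reflection preserves parity.

(iii) Otherwise $Z=\sum_l(-1)^gE_l$ lies in $\A$. If $m=0$ then
$Z=\pm A_k$, so $\{k\}$ is a class, which is excluded. Let $m>0$. We
have $\sum_l(-1)^gf_l=\binom{n-1}k-\binom{n-1}{k-1}$, so $Z(0)=m/n$. By
Lemma~\ref{delta}, $(\Delta^rZ)(0)=m/(n-2r)$. Therefore $Z(1)$, $Z(2)$
and $Z(3)$ are
\[
\frac{-2m}{n(n-2)},\qquad\frac{8m}{n(n-2)(n-4)},\qquad
\frac{-48m}{n(n-2)(n-4)(n-6)} .
\]
These three values are distinct, but there are only two classes.
\end{proof}

\begin{prop}\label{none}
If $k\ge7$, then no fusion is primitive of rank three.
\end{prop}

\begin{proof}
Suppose there is one. By Proposition~\ref{big} we have $n\le590$, and by
Corollary~\ref{rk3} we have $m\le5$ or $m^2\le n$.

(a) Let $k\ge18$. Then $m^2\le n$ and $a\le307$. Let $q$ be the least of
the numbers
\[
29,\quad41,\quad59,\quad71,\quad107,\quad179,\quad311
\]
which exceeds $a$. From $n\ge36$ and $n+\sqrt n\ge2a$ we get $n-q\ge6$,
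and $n-q\ge14$ if $q>71$. So $q$ and $q+2$ are good primes. Consecutive
primes differ by at most $6$ up to $89$, and by at most $14$ up to
$311$. Apply Lemma~\ref{chain}(i), and then apply (ii) to the primes
below $q$ in decreasing order. This shows that $[1,n-p_1]$ is settled,
where $p_1$ is the least prime greater than $a$.

Let $p_0$ be the greatest prime with $p_0\le k$. We claim that
\begin{equation}\label{last}
3p_0>n+2\qquad\text{and}\qquad 2p_1-p_0\le n .
\end{equation}
If $a\ge89$, then $p_1\le a+14$ and $p_0\ge k-13$. So \eqref{last}
follows from $k\ge m+42$, which holds as $k\ge77$ and $m\le24$. If
$a\le88$, then $p_1\le a+6$ and $p_0\ge k-5$. So \eqref{last} follows
from $k\ge m+18$, which holds for $k\ge25$. For $k=18$, for
$19\le k\le22$ and for $k=23,24$ we have $p_0=17,19,23$ and
$a\le24,29,31$ respectively, and \eqref{last} is checked directly. By
\eqref{last} and Lemma~\ref{chain}(ii), the interval $[1,k]$ is settled.
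This contradicts Lemma~\ref{chain}(iii).

(b) Let $7\le k\le17$. Then $m\le5$, or $m=6$ and $k\ge15$. For each
such pair $(n,k)$ we list the good primes and apply their reflections.
For example, if $(n,k)=(16,7)$, the primes $13$, $11$ and $7$ give
$1\sim3$, then $1\sim5$ and $2\sim4$, then $3\sim7$ and $4\sim6$. So
$[1,7]$ is settled. One finds that $[1,k]$ is settled in all but the
eighteen cases below. For these we give the blocks $B$ which do not
contain $1$, separated by semicolons, and the rounded values of
$NE_B(1)=\sum_{l\in B}f_l\theta_l/ka$.
{\small
\[
\begin{array}{c|l|l|r}
(n,k)&\text{blocks }B&NE_B(1)&\sqrt N\\ \hline
(14,7)&2,6;\ 4&-66;\ 65&59\\
(19,7)&3,4;\ 7&1006;\ -1938&224\\
(19,8)&3,4;\ 7;\ 8&1128;\ -793;\ -2290&275\\
(20,8)&2,6;\ 4;\ 8&1556;\ 1081;\ -4038&355\\
(21,8)&5;\ 6;\ 7;\ 8&2624;\ 2609;\ -596;\ -6708&451\\
(19,9)&9&-1680&304\\
(21,9)&9&-7537&542\\
(23,9)&7;\ 8;\ 9&8012;\ -3891;\ -23348&904\\
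(20,10)&2,4,6,8;\ 10&1679;\ -1680&430\\
(21,10)&9;\ 10&-5755;\ -5344&594\\
(22,10)&2,4,6,8;\ 10&9495;\ -12436&804\\
(23,10)&7;\ 8;\ 9;\ 10&12202;\ 3772;\ -12572;\ -25144&1070\\
(24,10)&2,4,6;\ 8;\ 9;\ 10&20713;\ 11125;\ -16344;\ -46697&1400\\
(25,10)&9;\ 10&-19228;\ -81719&1808\\
(29,12)&3,4,7,8,11,12&-759044&7204\\
(33,14)&5,6&409959&28615\\
(37,16)&15;\ 16&-8.7\cdot10^7;\ -1.7\cdot10^8&1.1\cdot10^5\\
(38,16)&2,4,\dots,14;\ 16&2.1\cdot10^8;\ -3.1\cdot10^8&1.5\cdot10^5
\end{array}
\]}%
The dual class $L$ which does not contain $1$ is a non-empty union of
these blocks. By Corollary~\ref{rk3}(ii) it satisfies
$|NE_L(1)|<\sqrt N$. This leaves three possibilities. For $(14,7)$ and
$(20,10)$, the class $L$ could consist of all even indices, but this is
excluded by Lemma~\ref{chain}(iii). For $(23,10)$ it could be $\{7,9\}$.
There $P_2(7)=-60$, $P_2(9)=0$, $f_7=144210$ and $v_2=3510$. So
$|NE_L(2)|>2400>\sqrt N$, contrary to Corollary~\ref{rk3}(ii).
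\end{proof}

\subsection{Proof of the Fusion Theorem}
Propositions~\ref{small} and~\ref{none} determine all fusions with two
classes. By Proposition~\ref{two}, any further proper fusion other than
(b) and (c) has $m=0$ and three classes $T$, $U$ and $\{k\}$, with
$k\ge4$.

Consider such a fusion, and put $X=A_T-A_U$. Multiplication by $A_k$
sends $A_i$ to $A_{k-i}$ and preserves $\A$, so $A_kX=\pm X$. The
$k$-sets which contain the point $n$ form a copy of $J(2k-1,k-1)$. We
list these sets first, and then their complements. Then
\[
X=\begin{pmatrix}Y&\pm Y\\ \pm Y&Y\end{pmatrix},\qquad
X^2=2\begin{pmatrix}Y^2&\pm Y^2\\ \pm Y^2&Y^2\end{pmatrix},
\]
where $Y$ is the matrix $A_T-A_U$ of $J(2k-1,k-1)$. Since $X^2\in\A$,
the entries of $Y^2$ are constant on $T$ and on $U$. So $T$ and $U$ form
a fusion of $J(2k-1,k-1)$. By the classification for two classes, this
is (c) with $k-1\in\{3,4\}$, or the sporadic fusion of $J(13,6)$. In the
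first case our fusion is (b). In the second case it is the partition for
$J(14,7)$ in (d).

Finally we check that this last partition is a fusion. Here $A_7X=-X$
and $E_0X=0$. By \eqref{1716}, the only eigenvalues of $Y$ are $49$ and
$-35$, including that on the constant vectors. So $Y^2=14Y+1715I$, and
hence
\[
X^2=28X+3430(A_0-A_7).
\]
Thus $A_0$, $A_7$, $E_0$ and $X$ span a subalgebra, as required.
\hfill$\Box$

\end{document}
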